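\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\fp}{fp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\m}{\mathfrak m}
\newcommand{\Dc}{D^b_{\mathrm{coh}}}
\newcommand{\lt}{\otimes^{\mathbf L}}

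\title[Locally coherent and locally noetherian hearts]{A classification of locally coherent and locally noetherian hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saor\'in proved that a compactly generated t-structure over a commutative noetherian ring has a locally coherent heart if it restricts to the bounded derived category of finitely generated modules. For all excellent rings and schemes, we replace this sufficient condition by an explicit necessary and sufficient one. It consists of a condition on chains of points and a bound on local cohomological dimension. On an arbitrary noetherian scheme we characterize the finitely presented objects of the heart by their cohomology, and we classify the locally noetherian hearts.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a noetherian scheme and $D(X)$ the derived category of complexes with quasi-coherent cohomology. A \emph{perversity} is a function $f\colon X\to\ZZ\cup\{\pm\infty\}$ with $f(x)\le f(y)$ whenever $y$ is a specialization of $x$. Equivalently, it is a filtration of $X$ by the specialization closed subsets $\phi(i)=\{f\ge i\}$. It defines a t-structure
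\begin{align*}
D_f^{\le0}&=\{Y: H^j(Y)_x=0\text{ for all $x$ and all }j>f(x)\},\\
D_f^{\ge0}&=\{Y: H^j_{\m_x}(Y_x)=0\text{ for all $x$ and all }j<f(x)\}.
\end{align*}
For $X=\Spec R$ these are exactly the compactly generated t-structures of $D(R)$ \cite[Theorem 3.11]{AJS}. In general they are the compactly generated tensor t-structures \cite[Theorem 4.11]{DS}; see also \cite{HHL}. We write $\cH_f$ for the heart, and ask when it is locally coherent or locally noetherian.

\subsection*{Previous results}
Saor\'in's main theorem \cite[Theorem 6.3]{Sa} states that if $X=\Spec R$ and the t-structure restricts to $\Dc(R)$, then $\cH_f$ is a locally coherent Grothendieck category whose subcategory of finitely presented objects is $\fp\cH_f=\cH_f\cap\Dc(R)$. He also noted that restrictability is not necessary for local coherence. The strongest later results that we know are the following.

\begin{itemize}
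\item $\cH_f$ is always a locally finitely presented Grothendieck category. Its finitely presented objects are the summands of truncations of compact objects of the aisle (Saor\'in--\v S\v tov\'i\v cek \cite{SS}).
\item For intermediate t-structures, Marks and Zvonareva \cite{MZ} extend Saor\'in's theorem to coherent rings. Laking \cite{La} relates local coherence to elementary cogenerators.
\item For bounded $f$ on $\Spec R$, the t-structure restricts if and only if it is cotilting and $\cH_f$ is locally coherent (Hrbek--Pavon \cite{HP}, building on Pavon--Vit\'oria \cite{PV}). This does not cover t-structures that are not cotilting.
\item Restrictability implies the weak Cousin condition: $f$ increases by at most $1$ along immediate specializations. The converse holds for rings with a dualizing complex \cite{AJS} and for CM-excellent rings of finite dimension (Takahashi \cite{Ta}; see also Hrbek--Martini \cite{HM}).
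\item For filtrations of finite length over a commutative ring, Martini and Parra \cite{MP} characterize local coherence recursively, by five categorical conditions involving the hearts of shorter filtrations.
\item $\operatorname{Mod}R$ is the only locally noetherian Grothendieck category whose bounded derived category is equivalent to $D^b(\operatorname{Mod}R)$ (Hrbek--Pavon--Vit\'oria \cite{HPV}).
\end{itemize}

\subsection*{New results}
No boundedness or finiteness is assumed of $f$, and $X$ may have infinite dimension. The first result contains Saor\'in's theorem and extends it to schemes.

\begin{main}\label{A}
Let $X$ be any noetherian scheme. An object $Y\in\cH_f$ is finitely presented if and only if there are coherent subsheaves $N^j\subseteq H^j(Y)$, almost all zero, with
\[\Supp\bigl(H^j(Y)/N^j\bigr)\subseteq\phi(j+2)\quad\text{for all }j.\]
In particular, if the t-structure restricts to $\Dc(X)$, then $\cH_f$ is locally coherent and $\fp\cH_f=\cH_f\cap\Dc(X)$.
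\end{main}

We also write $f$ for the pullback of $f$ to any $X$-scheme. A chain of points $y_0,\dots,y_l$ with $l\geq 0$ is \emph{saturated} if each $y_{i+1}$ is an immediate specialization of $y_i$. It is a \emph{Cousin chain} if moreover all $f(y_i)$ are finite and $f(y_{i+1})\le f(y_i)+1$ for all $i$. For an integral noetherian $X$-scheme $V$, put
\[W(V)=\{\text{endpoints of Cousin chains starting at the generic point}\},\qquad Z(V)=V\setminus W(V).\]
A \emph{unit step} of $f$ is a point $x$ with $f(x)\in\ZZ$ together with a specialization $y$ such that $f(y)=f(x)+1$. We work in either of two settings.
\begin{itemize}
\item[(E)] $X$ is excellent and $f$ is arbitrary. Then $V_x$ denotes the normalization of $\overline{\{x\}}$.
\item[(G)] $X$ is any noetherian scheme and $f$ has no unit steps. Then $V_x$ denotes the integral scheme $\overline{\{x\}}$.
\end{itemize}

\begin{main}\label{B}
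In setting \textup{(E)} or \textup{(G)}, the heart $\cH_f$ is locally coherent if and only if the following conditions hold for every $x\in X$ with $f(x)\in\ZZ$.
\begin{itemize}
\item[(C1)] Every saturated chain from the generic point of $V_x$ to a point of $W(V_x)$ is a Cousin chain. In particular $Z(V_x)$ is specialization closed.
\item[(C2)] The local cohomology sheaves satisfy $H^j_{Z(V_x)}(\cO_{V_x})_y=0$ for all $y\in Z(V_x)$ and all integers $j\ge f(y)-f(x)$.
\end{itemize}
\end{main}

If $f$ satisfies the weak Cousin condition, as it does in Saor\'in's theorem, then all these sets $Z(V_x)$ are empty and (C1), (C2) hold trivially. The second half of his theorem also generalizes. When $X$ is affine and (C1), (C2) hold, we construct an explicit triangulated subcategory $\cC\subseteq D(X)$ to which the t-structure restricts, with $\fp\cH_f=\cH_f\cap\cC$ (Propositions \ref{trunc} and \ref{fpC}).

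\begin{main}\label{C}
Let $X$ be any noetherian scheme and $f$ any perversity. Then $\cH_f$ is locally noetherian if and only if $f$ has no unit steps and
\[H^j_{\phi(f(x)+1)}\bigl(\cO_{\overline{\{x\}}}\bigr)_y=0\]
whenever $y\in\overline{\{x\}}$, $-\infty<f(x)<f(y)<\infty$ and $j\ge f(y)-f(x)$.
\end{main}

\begin{maincor}\label{D}
Let $Z$ be a specialization closed subset of a noetherian scheme $X$ and let $n\ge2$. Let $f$ equal $n$ on $Z$ and $0$ elsewhere. The following are equivalent:
\textup{(i)} $\cH_f$ is locally coherent; \textup{(ii)} $\cH_f$ is locally noetherian; \textup{(iii)} $H^j_Z(\cO_X)=0$ for all $j\ge n$.
\end{maincor}

So local cohomological dimension must enter any classification. For instance, there is a filtration of $\mathbb A^6_k$, defined over $\ZZ$, whose heart is locally coherent exactly when the field $k$ has positive characteristic (Example \ref{det}). We do not classify the locally coherent hearts when $X$ is not excellent and $f$ has unit steps.

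Besides standard material, the proofs use the compact generation quoted above and Kawasaki's finiteness theorem for Cousin complexes, recalled in Section \ref{suff}.

\section{Preliminaries}\label{prelim}

We write $\tau^{\le i},\tau^{\ge i}$ for the truncations of the t-structure of $f$. The symbols $D^{\le i},D^{\ge i}$ and $t^{\le i}$ refer to the standard t-structure. The support of a complex is the set of points where its stalk is nonzero. Colimits of complexes are taken in the derived $\infty$-category. Both $D_f^{\le0}$ and $D_f^{\ge0}$ are closed under filtered colimits. Hence truncations commute with filtered colimits, and these compute direct limits in $\cH_f$.

The locally finitely presented category $\cH_f$ is locally coherent if and only if $\fp\cH_f$ is closed under kernels, or equivalently under finitely generated subobjects. It is locally noetherian if and only if $\fp\cH_f$ is closed under all subobjects.

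For a specialization closed subset $Z$ there is the local cohomology triangle
\[\Gamma_ZY\to Y\to L_ZY\to,\]
and $H^j_Z=H^j\Gamma_Z$. The functors $\Gamma_Z$ and $L_Z$ are given by tensoring with $\Gamma_Z\cO_X$ and $L_Z\cO_X$. They commute with colimits, base change and restriction of scalars, and they preserve $D^{\ge0}$. The complex $\Gamma_ZY$ is supported in $Z$, and $L_Z$ kills exactly the complexes supported in $Z$. We call $Y$ \emph{$L_Z$-local} if $\Gamma_ZY=0$. Then $\Hom(L_ZE,Y)=\Hom(E,Y)$ for all $E$.

The following facts are immediate from the pointwise description of the t-structure.
\begin{itemize}
\item Restriction to an open subscheme or to $\Spec\cO_{X,x}$ is t-exact.
\item If $\pi$ is a finite morphism, then $Y$ lies in $D_f^{\le0}$ (or $D_f^{\ge0}$) if and only if $\pi_*Y$ does.
\item $L_Z$ preserves $D_f^{\ge0}$, and $D^{\le0}\lt D_f^{\le0}\subseteq D_f^{\le0}$.
\end{itemize}

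The next lemma is a standard consequence of compact generation.

\begin{lemma}\label{ind}
Every object of $D_f^{\le0}$ is a filtered colimit of perfect complexes lying in $D_f^{\le0}$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the category of these perfect complexes. It is closed under finite colimits and extensions, so $\operatorname{Ind}\mathcal P$ is a full subcategory of $D(X)$ closed under colimits. By compact generation it suffices to show that $\operatorname{Ind}\mathcal P$ is closed under extensions $Y'\to Y\to Y''$. Pulling back along a presentation of $Y''$, we may assume $Y''\in\mathcal P$. Write $Y'=\operatorname{colim}P_\beta$. The map $Y''[-1]\to Y'$ factors through some $P_\beta$. Then $Y$ is the filtered colimit of the cones of the maps $Y''[-1]\to P_\gamma$ for $\gamma\ge\beta$, and these cones lie in $\mathcal P$.
\end{proof}

\begin{lemma}\label{dev}
Let $X=\Spec R$, and for every prime $\p$ let $A(\p)$ be a finite birational extension of $R/\p$.
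\begin{enumerate}
\item Each $M\in\Dc(R)\cap D_f^{\le0}$ is a finite iterated extension of complexes $A(\p)[-k]$ with $k\le f(\p)$.
\item Each object of $D_f^{\le0}$ supported in a specialization closed set $T$ is a filtered colimit of such extensions, with all $\p\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero module contains some $R/\p$. Multiplication by a nonzero element of the conductor embeds $A(\p)$ in $R/\p$. So each $H^k(M)$, being noetherian, has a finite filtration with factors $A(\p)$, where $\p\in\phi(k)$. This proves (1). For (2), apply (1) and Lemma \ref{ind} to the perversity equal to $f$ on $T$ and to $-\infty$ elsewhere.
\end{proof}

\section{Finitely presented objects}

Let $r\in\{1,2\}$. Call a graded quasi-coherent sheaf $(H^j)_j$ \emph{$r$-finite} if there are coherent subsheaves $N^j\subseteq H^j$, almost all zero, with $\Supp(H^j/N^j)\subseteq\phi(j+r)$. As $X$ is noetherian, this class is closed under subobjects, quotients and extensions. Call a complex $r$-finite if its cohomology is. The class of $r$-finite complexes is closed under extensions and summands. It contains $\Dc(X)$ and $D_f^{\le-r}$.

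\begin{lemma}\label{approx}
If $Y\in D_f^{\le0}$ is $r$-finite, there are a perfect complex $P\in D_f^{\le0}$ and a map $P\to Y$ with cone in $D_f^{\le-r}$.
\end{lemma}
\begin{proof}
By Lemma \ref{ind} there is a map $P\to Y$, with $P\in D_f^{\le0}$ perfect, whose image in cohomology contains all the $N^j$. For its cone $C$ we have exact sequences
\[0\to Q^j\to H^j(C)\to H^{j+1}(P),\qquad\Supp Q^j\subseteq\phi(j+r).\]
Thus $C\in D_f^{\le-1}$, which settles the case $r=1$.

If $r=2$, these sequences show that $C[-1]\in D_f^{\le0}$ is $1$-finite. Choose $P'\to C[-1]$, with $P'\in D_f^{\le0}$ perfect and with cone $C'\in D_f^{\le-1}$. Let $P''$ be the cone of the composite $P'\to C[-1]\to P$. It is perfect and lies in $D_f^{\le0}$. The octahedral axiom gives a map $P''\to Y$ with cone $C'[1]\in D_f^{\le-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P\in D_f^{\le0}$ be perfect. On $\cH_f$ we have $\Hom(\tau^{\ge0}P,-)=\Hom(P,-)$, so $\tau^{\ge0}P$ is finitely presented. It is also $2$-finite, since the cone of $P\to\tau^{\ge0}P$ lies in $D_f^{\le-2}$.

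By Lemma \ref{ind}, every $Y\in\cH_f$ is a direct limit of such objects. If $Y$ is finitely presented, it is a summand of one of them, hence $2$-finite. Conversely, if $Y$ is $2$-finite, Lemma \ref{approx} gives $Y\cong\tau^{\ge0}P$. This proves the first assertion.

We have shown that $\cH_f\cap\Dc(X)\subseteq\fp\cH_f$ and that every finitely presented object has the form $\tau^{\ge0}P$. If the t-structure restricts, the inclusion is therefore an equality. The class $\cH_f\cap\Dc(X)$ is then closed under kernels, since kernels are truncations of shifted cones.
\end{proof}

\begin{lemma}\label{perm}
Each of the properties ``$\cH_f$ is locally coherent'' and ``$\cH_f$ is locally noetherian'' passes from $X$ to open subschemes, to the schemes $\Spec\cO_{X,x}$, and to finite $X$-schemes. Each holds for $X$ if it holds for the members of a finite open cover.
\end{lemma}
\begin{proof}
By Theorem \ref{A}, finite presentation is preserved by restriction and localization. It can be tested on a finite open cover, by extending coherent subsheaves. It is preserved and reflected by finite pushforward. All these functors are exact on hearts, so the claims about covers and finite $X$-schemes follow.

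Let $j\colon V\to X$ be an open immersion or a localization at a point. On hearts, $j^*$ is exact and has the right adjoint $\rho=\tau^{\le0}\mathbf Rj_*$, with $j^*\rho=\mathrm{id}$. So $j^*$ is essentially surjective and preserves direct limits. Hence each finitely presented object on $V$ is a summand of some $j^*Y$ with $Y$ finitely presented.

A subobject $E\subseteq j^*Y$ equals $j^*Y'$, where $Y'\subseteq Y$ is the preimage of $\rho E\subseteq\rho j^*Y$. If the heart on $X$ is locally noetherian, then $Y'$ is finitely presented. If it is locally coherent and $E$ is finitely generated, we may replace $Y'$ by one of its finitely generated subobjects, which is finitely presented. In both cases $E$ is finitely presented.
\end{proof}

\section{Sufficiency in Theorem \ref{B}}\label{suff}

Both settings are stable under localization and under passage to finite $X$-schemes. In setting (G), a saturated chain is Cousin exactly when $f$ is finite and constant on it, so (C1) is automatic.

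By Lemma \ref{perm} we may assume $X=\Spec R$. In this section we assume (C1) and (C2). Write $V_\p=\Spec A(\p)$. In both settings $A(\p)$ is finite and birational over $R/\p$. For $f(\p)\in\ZZ$ put $W(\p)=W(V_\p)$ and $Z(\p)=Z(V_\p)$, and consider the triangle
\[F(\p)\to A(\p)\to G(\p)\to,\qquad F(\p)=\Gamma_{Z(\p)}A(\p),\quad G(\p)=L_{Z(\p)}A(\p).\]
Whenever these symbols occur, $f(\p)$ is understood to be finite. We regard $A(\p)$-complexes also as $R$-complexes.

If $y\in V_\p$ and $f(y)\le f(\p)+1$, then every saturated chain from the generic point to $y$ is Cousin. So
\begin{equation}\label{gap}
f\ge f(\p)+2\quad\text{on }Z(\p).
\end{equation}
Condition (C2) says precisely that
\begin{equation}\label{F}
F(\p)[-k]\in D_f^{\le-1}\quad\text{for all }k\le f(\p).
\end{equation}
Since $G(\p)[-k]$ is an extension of $A(\p)[-k]$ and $F(\p)[1-k]$, it follows that
\begin{equation}\label{G}
G(\p)[-k]\text{ lies in $D_f^{\le0}$ and is $2$-finite, for all }k\le f(\p).
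\end{equation}

We also need objects of the coaisle. Kawasaki's theorem \cite[Theorem 1.1]{Ka} includes the following statement: \emph{the Cousin complex of an excellent domain has finitely generated cohomology modules, of which only finitely many are nonzero.}

In setting (E), let $C(\p)\in\Dc(A(\p))$ be the Cousin complex of $A(\p)$. Its term in degree $0$ is the fraction field $\kappa(\p)$. Its term in degree $i$ is a direct sum, over the primes $y$ of height $i$, of $y$-power torsion $A(\p)_y$-modules. So the local cohomology of $C(\p)_y$ at $y$ is concentrated in degree $\operatorname{ht}y$. For $y\in W(\p)$ we have $\operatorname{ht}y\ge f(y)-f(\p)$.

In setting (G), let $C(\p)=A(\p)$; here $f(y)=f(\p)$ for $y\in W(\p)$.

In both cases put $K(\p)=L_{Z(\p)}C(\p)$. Its local cohomology at the points of $Z(\p)$ vanishes. Therefore
\begin{equation}\label{K}
K(\p)[-k]\in D_f^{\ge0}\quad\text{for all }k\ge f(\p).
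\end{equation}
Note that $G(\p)_\p\cong K(\p)_\p\cong\kappa(\p)$.

\begin{lemma}\label{compat}
Let $B$ be a finite $A(\p)$-algebra which is a domain and whose generic point maps into $W(\p)$. Then the preimage of $W(\p)$ in $\Spec B$ is $W(\Spec B)$.
\end{lemma}
\begin{proof}
In setting (G) both sets are $\{f=f(\p)\}$. In setting (E) the ring $A(\p)$ is universally catenary. By the dimension formula, saturated chains in $\Spec B$ map to saturated chains in $V_\p$. Take a saturated chain from the generic point of $\Spec B$ to a point $y$. Prefix to its image a Cousin chain starting at the generic point of $V_\p$. If the original chain is Cousin, so is the new one, and $y$ maps into $W(\p)$. If $y$ maps into $W(\p)$, the new chain is Cousin by (C1), and hence so is the original one.
\end{proof}

Statements \eqref{gap}--\eqref{G} use (C1) and (C2) only for the prime $\p$. Lemma \ref{compat} uses only (C1) for $\p$.

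In the next two lemmas fix primes $\p,\p'$ at which $f$ is finite. Write $A,Z,\Gamma,L$ for $A(\p)$, $Z(\p)$, $\Gamma_{Z(\p)}$, $L_{Z(\p)}$, and $A',Z',L'$ for the corresponding data at $\p'$. Let $N$ be a finitely generated $A$-module.

\begin{lemma}\label{split}
The following triangle splits in $D(A')$:
\[L'(\Gamma N\lt_RA')\to L'(N\lt_RA')\to L'(LN\lt_RA')\to.\]
\end{lemma}
\begin{proof}
Choose a surjection $P=R[t_1,\dots,t_m]\to A$. Put $P'=A'[t_1,\dots,t_m]$ and $Q=N\lt_PP'$. As an $A'$-complex, $Q$ is $N\lt_RA'$. Let $\widetilde Z,\widetilde Z'\subseteq\Spec P'$ be the preimages of $Z\subseteq\Spec P$ and of $Z'$. The first map of the triangle is obtained by applying $L'$ to $\Gamma_{\widetilde Z}Q\to Q$.

The complex $Q$ is supported on $S=\Spec(A\otimes_RA')$. Let $S_1$ be the union of the irreducible components of $S$ not contained in $\widetilde Z$. Then $S=S_1\cup\widetilde Z$. We claim that $S_1\cap\widetilde Z\subseteq\widetilde Z'$.

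Let $\Spec B$ be one of these components, with reduced structure, and let $u\in\Spec B$ lie outside $\widetilde Z'$. Then the generic point of $\Spec B$ maps into both $W(\p)$ and $W(\p')$. By Lemma \ref{compat} these two sets have the same preimage in $\Spec B$. So $u\notin\widetilde Z$, which proves the claim.

Thus $L'$ kills the first term of the Mayer--Vietoris triangle
\[\Gamma_{S_1\cap\widetilde Z}Q\to\Gamma_{S_1}Q\oplus\Gamma_{\widetilde Z}Q\to Q\to,\]
and $L'\Gamma_{\widetilde Z}Q\to L'Q$ is a split monomorphism.
\end{proof}

\begin{lemma}\label{hom}
Let $Y\in D^+(A')$ be $L'$-local.
\begin{enumerate}
\item For every prime $\rr$ of $R$, the map $\Hom_{D(R)}(LN,Y)_\rr\to\Hom_{D(R)}(LN,Y_\rr)$ is bijective.
\item If $Y\in D_f^{\ge0}$ and $k\le f(\p)$, then $\Hom_{D(R)}(F(\p)[-k],Y[1])=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $E\in D(R)$ we have
\[\Hom_{D(R)}(E,Y)=\Hom_{D(A')}(L'(E\lt_RA'),Y).\]
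By Lemma \ref{split}, $\Hom_{D(R)}(LN,Y)$ is therefore a direct summand of $\Hom_{D(R)}(N,Y)$, naturally in the $L'$-local complex $Y$. The complex $Y_\rr$ is again $L'$-local. The analogue of (1) for $N$ holds because $N$ is finitely generated over $R$ and $Y$ is bounded below. This proves (1).

For (2), put $E'=F(\p)\lt_RA'$. By Lemma \ref{split} with $N=A$, the stalks of $E'$ outside $Z'$ lie in $D^{\le0}$. Hence $L'E'\cong L'(t^{\le0}E')$. By \eqref{gap}, $f\ge f(\p)+2$ on the support of $E'$. So $(t^{\le0}E')[-k]\in D_f^{\le-2}$, and this complex has no nonzero map to $Y[1]\in D_f^{\ge-1}$.
\end{proof}

For a closed subset $T\subseteq\Spec R$, let $\cC_T$ be the thick subcategory of $D(R)$ generated by the complexes $L_{Z(\q)}N$, where $f(\q)\in\ZZ$ and $N$ is a finitely generated $A(\q)$-module with $\Supp_RN\subseteq T$. Put $\cC=\cC_{\Spec R}$. For $\p\in T$ we have $G(\p),K(\p)\in\cC_T$. Lemma \ref{hom}(1) and the five lemma give
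\begin{equation}\label{loc}
\Hom_{D(R)}(Y,Y')_\rr\cong\Hom_{D(R_\rr)}(Y_\rr,Y'_\rr)\qquad(Y,Y'\in\cC,\ \rr\in\Spec R).
\end{equation}

Let $\cU\subseteq\cC$ be the class of finite iterated extensions of the complexes $G(\p)[-k]$ with $k\le f(\p)$. Let $\cV\subseteq\cC$ be the class of finite iterated extensions of the $K(\p)[-k]$ with $k>f(\p)$. By \eqref{G} and \eqref{K}, $\cU\subseteq D_f^{\le0}$ and $\cV\subseteq D_f^{\ge1}$.

The induction in the next proof is modelled on Deligne's construction of perverse coherent sheaves \cite{AB}, with the $K(\p)$ in place of a dualizing complex. Kawasaki's work was applied to restrictability in \cite{Ta,HM}.

\begin{prop}\label{trunc}
Every $Y\in\cC$ fits in a triangle $U\to Y\to V\to$ with $U\in\cU$ and $V\in\cV$. Hence the t-structure restricts to $\cC$, with $\cC\cap D_f^{\le0}=\cU$ and $\cC\cap D_f^{\ge1}=\cV$.
\end{prop}
\begin{proof}
Let $\cU*\cV$ be the class of objects admitting such a triangle. We prove $\cC_T\subseteq\cU*\cV$ by noetherian induction on $T$. The case $T=\emptyset$ is trivial. Let $\p$ be a minimal prime of $T$.

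Consider a generator $L_{Z(\q)}N$ of $\cC_T$. The module $N_\p$ has finite length over $R_\p$, and it is the direct sum of the $N_y$ over the primes $y$ of $A(\q)$ above $\p$. The stalk $(L_{Z(\q)}N)_\p$ is the sum of those $N_y$ with $y\in W(\q)$. Hence, for every $Y\in\cC_T$, the total length $\ell$ of $H^*(Y)_\p$ is finite, and it is zero unless $f(\p)\in\ZZ$. We use a second induction on $\ell$.

Suppose $\ell=0$. By \eqref{loc}, some $s\notin\p$ kills $\mathrm{id}_Y$. So $Y$ is a summand of $\Kos(s)\otimes Y$, where $\Kos$ denotes the Koszul complex. The functor $\Kos(s)\otimes-$ sends the generators of $\cC_T$, and hence all of $\cC_T$, into $\cC_{T\cap V(s)}$. Since $T\cap V(s)\subsetneq T$, the first induction applies.

Suppose $\ell>0$, and let $a\le b$ be the lowest and highest degrees in which $Y_\p$ has cohomology.

If $b>f(\p)$, choose a map $Y_\p\to\kappa(\p)[-b]$ that is surjective on $H^b$. By \eqref{loc}, up to a unit of $R_\p$ it comes from a map $Y\to K(\p)[-b]$. The fibre $Y'\in\cC_T$ has length $\ell-1$. So $Y\in\{Y'\}*\cV\subseteq\cU*\cV*\cV=\cU*\cV$.

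If $b\le f(\p)$, then $a\le f(\p)$. Choose a map $\kappa(\p)[-a]\to Y_\p$ that is injective on $H^a$. Up to a unit it comes from a map $G(\p)[-a]\to Y$. The cone $Y''\in\cC_T$ has length $\ell-1$. So $Y\in\cU*\{Y''\}\subseteq\cU*\cV$.
\end{proof}

Since $(L_{Z(\p)}N)[-f(\p)]=G(\p)[-f(\p)]\lt_{A(\p)}N$ lies in $\cC\cap D_f^{\le0}=\cU$, the category $\cC$ is simply the thick subcategory generated by the $G(\p)$.

\begin{prop}\label{fpC}
We have $\fp\cH_f=\cH_f\cap\cC$, and $\cH_f$ is locally coherent.
\end{prop}
\begin{proof}
Objects of $\cH_f\cap\cC$ lie in $\cU$. So they are $2$-finite by \eqref{G}, and finitely presented by Theorem \ref{A}.

For the converse, recall that each finitely presented object has the form $\tau^{\ge0}P$ with $P\in D_f^{\le0}$ perfect. So it suffices to show that $\tau^{\ge0}M\in\cC$ for all $M\in\Dc(R)\cap D_f^{\le0}$. We use induction on the number of factors in Lemma \ref{dev}(1). We repeatedly use that a map with fibre in $D_f^{\le-1}$ induces an isomorphism on $\tau^{\ge0}$.

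Take a triangle $M_1\to M\to A(\p)[-k]\to M_1[1]$ with $k\le f(\p)$, $M_1\in D_f^{\le0}$ and $Y_1=\tau^{\ge0}M_1\in\cC$. Let $M'$ be the fibre of the composite
\[\delta\colon A(\p)[-k]\to M_1[1]\to Y_1[1].\]
There is a map $M\to M'$ with fibre $\tau^{\le-1}M_1$, so $\tau^{\ge0}M\cong\tau^{\ge0}M'$. If $f(\p)=\infty$, then $A(\p)[-k-1]\in D_f^{\le-1}$, and so $\tau^{\ge0}M'\cong Y_1\in\cC$.

Let $f(\p)$ be finite. By Proposition \ref{trunc}, $Y_1$ is an iterated extension of complexes $K(\q)[-l]$ with $l\ge f(\q)$. By \eqref{K} and Lemma \ref{hom}(2),
\[\Hom(F(\p)[-k],Y_1[1])=0.\]
Thus $\delta$ factors through a map $G(\p)[-k]\to Y_1[1]$, whose fibre $M''$ lies in $\cC$. The octahedral axiom gives a triangle $F(\p)[-k]\to M'\to M''\to$. By \eqref{F} and Proposition \ref{trunc}, $\tau^{\ge0}M'\cong\tau^{\ge0}M''\in\cC$.

Finally, $\cH_f\cap\cC$ is closed under kernels because the t-structure restricts to $\cC$.
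\end{proof}

\section{Necessity in Theorem \ref{B}}

Assume that $\cH_f$ is locally coherent. Conditions (C1) and (C2) at a point $y\in V_x$ involve only the local domain $\cO_{V_x,y}$. By Lemma \ref{perm}, the heart over this ring is locally coherent. So it suffices to prove the following.

\begin{prop}
In setting \textup{(E)} or \textup{(G)}, let $(R,\m)$ be a local domain, normal in case \textup{(E)}. Suppose that $f((0))\in\ZZ$ and that $\cH_f$ is locally coherent. Put $W=W(\Spec R)$ and $Z=Z(\Spec R)$.
\begin{enumerate}
\item If $\m\in W$, every saturated chain from $(0)$ to $\m$ is Cousin.
\item If $\m\in Z$, then $Z$ is specialization closed and $H^j_Z(R)=0$ for $j\ge f(\m)-f((0))$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d=\dim R$, the case $d=0$ being trivial. By induction and Lemma \ref{perm}, conditions (C1) and (C2) hold for the rings $R_\q$ with $\q\ne\m$ and for the rings $R/\rr$ with $\rr\ne(0)$. So Section \ref{suff} applies to these rings. In particular, every saturated chain from $(0)$ to a point of $W\setminus\{\m\}$ is Cousin. Hence $Z\cup\{\m\}$ is specialization closed.

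If $f(\m)=\infty$ there is nothing more to prove. After a shift, we may assume $f((0))=0$ and $f(\m)=n<\infty$. Then $0\le f\le n$, so $D_f^{\le0}\subseteq D^{\le n}$ and $D_f^{\ge0}\subseteq D^{\ge0}$. Since $\phi(n+1)=\emptyset$, Theorem \ref{A} gives
\begin{equation}\label{top}
H^{n-1}(E)\text{ and }H^n(E)\text{ are finitely generated for all }E\in\fp\cH_f.
\end{equation}
We study the finitely presented object $Y=\tau^{\ge0}R$. Its generic stalk is the fraction field of $R$.

\medskip\noindent\emph{Step 1: the punctured spectrum.} Let $\q\ne\m$. In this step $Z$ stands for $Z\cap\Spec R_\q$. We claim:
\begin{itemize}
\item[($\alpha$)] if $\q\in W$, then $Y_\q\in\Dc(R_\q)$;
\item[($\beta$)] $Y_\q$ is $L_Z$-local, and so is the kernel in the heart of any endomorphism of $Y_\q$.
\end{itemize}
We work over $R_\q$, for which $A((0))=R_\q$. If $\q\in W$, then $Z$ is empty. By Lemma \ref{compat} all the $Z(\p)$ are empty, so $\cC\subseteq\Dc(R_\q)$. Now ($\alpha$) follows from Proposition \ref{fpC}.

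In general $L_ZA(\p)$ is zero for $\p\in Z$, and it equals $G(\p)$ for $\p\in W$ by Lemma \ref{compat}. By \eqref{G} and Lemma \ref{dev}, $L_Z$ preserves $D_f^{\le0}$. Hence $L_Z$ is t-exact on $D(R_\q)$. By \eqref{F} we have $\Gamma_ZR_\q\in D_f^{\le-1}$, so
\[Y_\q\cong\tau^{\ge0}L_ZR_\q\cong L_ZY_\q.\]
Since $L_Z$ commutes with kernels in the heart, ($\beta$) follows.

\medskip\noindent\emph{Step 2: proof of \textup{(1)}.} This is trivial in setting (G). So assume that $R$ is normal and excellent. Then its completion $\widehat R$ is a domain.

For a prime $\rr$, put $Y\langle\rr\rangle=\Kos(\rr)\otimes Y$, using a finite set of generators of $\rr$. This complex is a finite extension of shifts of $Y$. By local coherence, $\fp\cH_f$ is closed under kernels, cokernels and extensions. So $Y\langle\rr\rangle$ is a finite extension of shifts of its cohomology objects $E\in\cH_f$, and each $E$ is finitely presented. Each $E$ is supported in $V(\rr)$, because localization is t-exact.

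In the triangle $\Gamma_\m E\to E\to L_\m E\to$ we have $\Gamma_\m E\in D^{\ge n}$. If $\rr=\m$, then $L_\m E=0$. If $\dim R/\rr=1$, then $L_\m E=E_\rr$, which is concentrated in degree $f(\rr)$. Together with \eqref{top}, this gives three facts.
\begin{itemize}
\item[(a)] $Y\langle\m\rangle\in\Dc(R)$. Indeed, each $E$ is concentrated in degree $n$.
\item[(b)] If $\dim R/\rr=1$ and $f(\rr)\ge n-1$, then $Y\langle\rr\rangle\in\Dc(R)$. Indeed, each $E$ is concentrated in degrees $n-1$ and $n$.
\item[(c)] If $\dim R/\rr=1$, and either $f(\rr)\le n-2$ or $\rr\in Z$, then $\Gamma_\m Y\langle\rr\rangle$ has cohomology of finite total length.
\end{itemize}
To see (c), note that if $\rr\in Z$, then $Y\langle\rr\rangle_\rr$ is supported in $Z$ and is $L_Z$-local by ($\beta$). So it is zero, and $E_\rr=0$. Thus in both cases $L_\m E\in D^{\le n-2}$. Hence $\Gamma_\m E\cong H^n(E)[-n]$, and this module is finitely generated and $\m$-power torsion.

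For $M\in D(R)$, let $\widehat M\in D(\widehat R)$ be the derived $\m$-adic completion of $M\otimes_R\widehat R$, and let $\theta_M\colon M\otimes_R\widehat R\to\widehat M$ be the natural map. We use the following standard facts; see \cite{PSY} and \cite[More on Algebra, Derived Completion]{St}. Completion preserves boundedness and commutes with tensoring by perfect complexes. It inverts the map $\Gamma_\m M\to M$. The map $\theta_M$ is an isomorphism for $M\in\Dc(R)$. Finally, a bounded derived complete $\widehat R$-complex $C$ has finitely generated cohomology if $\Kos(\m)\otimes C$ does. (By the derived Nakayama lemma its top cohomology is finitely generated. Cover it by a finite free module, take the cone, and repeat.)

By (a), it follows that $\widehat Y\in\Dc(\widehat R)$.

As $\m\in W$, there is a Cousin chain from $(0)$ to $\m$. Its penultimate term $\rr$ satisfies $\rr\in W$, $\dim R/\rr=1$ and $f(\rr)\ge n-1$. Choose a prime $\mathfrak P$ of $\widehat R$ over $\rr$. By ($\alpha$),
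\[(\theta_Y)_{\mathfrak P}\colon Y_\rr\otimes_{R_\rr}\widehat R_{\mathfrak P}\to\widehat Y_{\mathfrak P}\]
is a map in $\Dc(\widehat R_{\mathfrak P})$. By (b) it becomes invertible after tensoring with $\Kos(\rr)$. So it is invertible, by Nakayama's lemma. Therefore $\widehat Y$ is nonzero at the generic point of $\Spec\widehat R$, and $\Supp\widehat Y=\Spec\widehat R$.

Now let $\rr'$ be any prime with $\dim R/\rr'=1$. The completion of $Y\langle\rr'\rangle$ is $\Kos(\rr')\otimes\widehat Y$. Its support $V(\rr'\widehat R)$ has dimension one, so the conclusion of (c) fails for $\rr'$. Hence $\rr'\in W$ and $f(\rr')\ge n-1$. All saturated chains from $(0)$ to $\rr'$ are Cousin by induction, and (1) follows.

\medskip\noindent\emph{Step 3: proof of \textup{(2)}.} Now $\m\in Z$. So (C1) holds for the prime $(0)$, the set $Z$ is specialization closed, and $n\ge2$. We first show that
\begin{equation}\label{tors}
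H^j_Z(E)\cong H^j(E)\quad\text{for $j\ge n$ and all $E\in D_f^{\le0}$ with zero generic stalk.}
\end{equation}
It suffices to prove $L_ZE\in D^{\le n-2}$. By Lemma \ref{dev}(2) we may assume $E=A(\rr)[-k]$ with $\rr\ne(0)$ and $k\le f(\rr)$. If $\rr\in Z$, then $L_ZE=0$. If $\rr\in W$, then $Z(\rr)$ is the preimage of $Z$ by Lemma \ref{compat}, so it contains the maximal ideals of $A(\rr)$. Then $k\le n-2$ by \eqref{gap}, and $\Gamma_ZE\in D_f^{\le-1}\subseteq D^{\le n-1}$ by \eqref{F}. So $L_ZE\in D^{\le n-2}$, proving \eqref{tors}.

Fix $0\ne s\in\m$. For any nonzero $c\in R$, \eqref{tors} gives $H^j_Z(R/cR)=0$ for $j\ge n$. So for $j>n$ the torsion module $H^j_Z(R)$ is also torsion-free, and hence zero. It remains to show that $T=H^n_Z(R)$ vanishes. Since $\Gamma_ZR\in D^{\le n}$, we have
\begin{equation}\label{rex}
H^n_Z(N)\cong T\otimes_RN\quad\text{for every $R$-module }N.
\end{equation}

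Applying \eqref{tors} to $(\tau^{\le-1}R)[-1]$ gives $H^j_Z(\tau^{\le-1}R)=0$ for $j\ge n$. Hence $T\cong H^n_Z(Y)$.

Let $E$ be the kernel of $s\colon Y\to Y$ in $\cH_f$. It has zero generic stalk, and it is finitely presented by local coherence. By ($\beta$), the complexes $\Gamma_ZY$ and $\Gamma_ZE$ are supported at $\m$. So they equal $\Gamma_\m Y$ and $\Gamma_\m E$. In particular $T=H^n_\m(Y)$ is $\m$-power torsion, and thus an $\widehat R$-module. The functor $H^n_\m$ is left exact on $\cH_f$, because $H^{n-1}_\m$ vanishes there. Using \eqref{tors} we obtain
\[(0:_Ts)\cong H^n_\m(E)\cong H^n_Z(E)\cong H^n(E).\]
By \eqref{top} this module is finitely generated, so it has finite length.

Thus $T$ has a finite-dimensional socle and is artinian. Its Matlis dual $T^\vee$ is a finitely generated $\widehat R$-module, and $T^\vee/sT^\vee$ has finite length. So the ideal $J=\operatorname{Ann}_{\widehat R}T=\operatorname{Ann}_{\widehat R}T^\vee$ satisfies $\dim\widehat R/J\le1$. As $n\ge2$, Grothendieck's vanishing theorem and \eqref{rex} give
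\[T=T/JT\cong T\otimes_R(\widehat R/J)\cong H^n_Z(\widehat R/J)=0.\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{B}.

\section{Locally noetherian hearts}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\cH_f$ is locally noetherian and that $f$ has a unit step. Refining it to a saturated chain, we find a unit step which is an immediate specialization. By Lemma \ref{perm} and a shift, we may assume that $X$ is the spectrum of a one-dimensional local domain $(B,\m)$, with $f((0))=0$ and $f(\m)=1$. For $0\ne s\in\m$, the three terms of the triangle
\[(B/s^iB)[-1]\to B\xrightarrow{s^i}B\to\]
lie in $\cH_f$. So the kernels of the maps $s^i$ form a strictly increasing chain of subobjects of the finitely presented object $B$. This is a contradiction.

We may therefore work in setting (G). There (C1) is automatic, and (C2) is the vanishing condition of Theorem \ref{C}. By Theorem \ref{B}, it remains to show that in setting (G) a locally coherent heart is locally noetherian. We claim that in this case
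\begin{equation}\label{van}
H^{f(y)-1}(E)_y=0\quad\text{for all $E\in\cH_f$ and all $y$ with }f(y)\in\ZZ.
\end{equation}

Localize at $y$, and put $n=f(y)$ and $\Phi=\phi(n)$. Section \ref{suff} applies, by Lemma \ref{perm} and Theorem \ref{B}. If $f(\p)=n$, then $L_\Phi G(\p)=0$. If $f(\p)<n$, then $\Phi\cap V(\p)\subseteq Z(\p)$, so $L_\Phi G(\p)=G(\p)$. In this case $G(\p)[-k]\in D^{\le n-2}$ for $k\le f(\p)$, by \eqref{gap} and \eqref{F}. By Proposition \ref{fpC}, $E$ is a direct limit of objects of $\cU$. Hence $L_\Phi E\in D^{\le n-2}$.

On the other hand, $t^{\le n-1}\Gamma_\Phi E$ lies in $D_f^{\le-1}$. So its map to $E$ is zero, and by adjunction so is its map to $\Gamma_\Phi E$. Thus $\Gamma_\Phi E\in D^{\ge n}$. It follows that $H^{n-1}(E)=0$, proving \eqref{van}.

Now let $E'$ be a subobject of a finitely presented object $E$. The kernel of $H^j(E')\to H^j(E)$ is a quotient of $H^{j-1}(E/E')$. Its stalk at $y$ vanishes in each of the following cases:
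\begin{itemize}
\item $f(y)<j$, since $E'\in D_f^{\le0}$;
\item $f(y)=j$, by \eqref{van} for $E/E'$;
\item $f(y)=j+1$, by \eqref{van} for $E'$.
\end{itemize}
So this kernel is supported in $\phi(j+2)$. As $E$ is $2$-finite, so is $E'$. By Theorem \ref{A}, $E'$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We are in setting (G). By Theorems \ref{B} and \ref{C}, both (i) and (ii) are equivalent to the vanishing of $H^j_Z(\cO_{\overline{\{x\}}})$ for all $j\ge n$ and all $x\notin Z$. For $x\in Z$ this vanishing is automatic. The vanishing for all $x$ implies (iii), by prime filtrations on affine open subsets. The converse follows from $\Gamma_ZN=\Gamma_Z\cO_X\lt N$.
\end{proof}

\section{Examples}

\begin{example}[Dependence on the characteristic]\label{det}
Let $X=\mathbb A^6_k$ be the space of $2\times3$ matrices over a field $k$, and let $Z$ be the locus of rank at most $1$. Let $f$ equal $3$ on $Z$ and $0$ elsewhere. In positive characteristic $H^j_Z(\cO_X)=0$ for $j\ne2$, since $Z$ is Cohen--Macaulay of codimension $2$ \cite{PS}. In characteristic zero $H^3_Z(\cO_X)\ne0$, as observed by Hochster; see \cite{BS}. By Corollary \ref{D}, $\cH_f$ is locally noetherian in positive characteristic, and it is not even locally coherent in characteristic zero.
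\end{example}

\begin{example}[Curves and surfaces]
Conditions (C1) and (C2) hold at points of $V_x$ of codimension at most $1$, by \eqref{gap} and Grothendieck vanishing. So on an excellent scheme of dimension at most $1$, every $\cH_f$ is locally coherent.

Let $X$ be excellent, normal and integral of dimension $2$, and let $f$ vanish at the generic point. For a point $y$ of codimension $2$, let $\Sigma_y$ be the set of values of $f$ at the codimension one generizations of $y$. Then
\[\cH_f\text{ is locally coherent}\iff\Sigma_y\in\bigl\{\{1\},\{2\},\{0,2\}\bigr\}\text{ for every such $y$ with }f(y)=2.\]
Indeed, if $f(y)\le1$, all saturated chains ending at $y$ are Cousin. If $f(y)\ge3$, then $y\in Z(X)$ and (C2) holds at $y$ by Grothendieck vanishing. Let $f(y)=2$. If $1\in\Sigma_y$, then $y\in W(X)$, and (C1) at $y$ says that $\Sigma_y=\{1\}$. If $1\notin\Sigma_y$, then $y\in Z(X)$, and (C2) at $y$ says that $H^2_{Z(X)}(\cO_X)_y=0$. By the Hartshorne--Lichtenbaum theorem, this holds exactly when $2\in\Sigma_y$.
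\end{example}

\begin{example}[Normalization is needed in setting (E)]
Let $S$ be the semilocalization of $k[[t]][u,v]/(uv-t)$ at the maximal ideals $M=(u-1,v)$ and $N=(u,v-1)$. No height one prime lies in both. Indeed, those containing $t$ are $(u)$ and $(v)$. Any other one defines an integral scheme quasi-finite over the henselian ring $k[[t]]$, and such a scheme has at most one point over the closed point.

The ring $R=k+(MS\cap NS)$ is local and essentially of finite type over $k[[t]]$, with normalization $S$. Let $f$ be $0$ at the generic point, $1$ at the height one primes coming from $M$, and $2$ elsewhere. In $\Spec R$, some saturated chains from the generic point to the closed point are Cousin and some are not. On the normalization, however, $W(\Spec S)=\Spec S_M$. So (C1) holds, and (C2) holds because $L_{Z(\Spec S)}S=S_M$. Hence $\cH_f$ is locally coherent.
\end{example}

\end{document}
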